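\documentclass[11pt,onecolumn,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{result}{Result}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title{\bf Are Rotating ``Black'' Holes Leaky, and Where Do They End?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stationary solutions of the Einstein equations with Adler's Weyl scaling invariant dark energy action. From a numerical spherical solution Adler concluded that there is no horizon and no trapped surface, and he left the rotating case open. We prove that no stationary solution, of any mass, spin or shape, has an event horizon, an ergoregion or a closed trapped surface. For every spin $0\le a\le M$ we construct exact solutions, as convergent series in the cosmological constant $\Lambda$, on any compact region outside the Kerr ergosurface. We then show that, however these solutions are continued, space has an edge, and that the edge converges to the ergosurface as $\Lambda\to0$. A rotating hole thus differs from Kerr on a region that does not shrink with $\Lambda$. In the spherical case we find the global geometry for every positive mass: one throat lying between two naked singularities of infinite area. Light leaks out from every interior point. For small $\Lambda M^2$ a radial signal crosses the interior in a time $2M\log(1/\Lambda M^2)$, and a fraction $27\Lambda^{1/2}M/8$ of the light emitted at the throat escapes.
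\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kerr black holes versus Kerr-like ``black'' holes}

A Kerr black hole of mass $M$ and angular momentum $Ma$ has two distinguished surfaces. The event horizon bounds the region from which no signal gets out. The ergosurface, where $g_{00}$ vanishes, bounds the larger region in which no observer can stay at rest. Without rotation the two coincide. A modification of gravity that acts only where $g_{00}$ is small therefore changes the exterior of a Schwarzschild hole only in a thin layer. What does it do to a rotating hole? Does a horizon survive, and how much of the Kerr geometry remains?

We answer these questions for the model studied by Adler in \cite{leaky}. Following him, we write ``black'' hole, in quotes, for a compact object that need not have a horizon. We call it Schwarzschild-like or Kerr-like according to the metric it resembles from outside.

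\subsection{The Weyl scaling invariant dark energy action, and what is known about it}

Adler \cite{adler1,review} proposed replacing the cosmological constant action by
\begin{equation}\label{action}
S_{\rm eff}=-\frac{\Lambda}{8\pi}\int d^4x\,(-\det g)^{1/2}(g_{00})^{-2},\qquad \Lambda>0,
\end{equation}
which is Weyl scaling invariant and singles out a preferred time. We use units $G=c=1$, signature $(-,+,+,+)$, and the sign convention $G_{\mu\nu}=8\pi T_{\mu\nu}$.

Adler and Ramazano\u glu \cite{AR} studied the static spherical equations by local expansions and numerical integration. They found no event horizon, an internal singularity, and a second singularity at cosmological distances. Using a numerical solution with $\Lambda^{1/2}M=10^{-6}$, Adler \cite{leaky} added that the spheres of symmetry are not trapped, and he conjectured that the hole leaks. He also set up axial equations, but did not solve them or determine their horizon structure. Later work on light deflection and photon spheres \cite{lensing} concerns the spherical case. We know of no earlier rotating solution.

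In Section II we prove the absence of horizons and trapped surfaces for all stationary solutions, with no further symmetry and with arbitrary ordinary matter. We also give the dark energy stress tensor in closed form. In Section III we determine the spherical solutions globally and calculate the leakage of light. Section IV contains our principal results. There we construct Kerr-like solutions for all spins, bound the size of any stationary solution, and deduce that a Kerr-like spacetime ends at the ergosurface in the limit $\Lambda\to0$. Section V lists what remains open. The Appendix collects formulas, and explains why the axial equations printed in \cite{leaky} have to be amended.

\section{Stationary ``black'' holes of arbitrary shape}

\subsection{Absence of horizons, ergoregions and trapped surfaces}

By a stationary spacetime we mean a smooth connected spacetime with a complete Killing field $\xi$ that is timelike somewhere. We identify $\xi$ with the preferred time translation $\partial_t$, and write $V=-g_{00}=-g(\xi,\xi)$.

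The rule of \cite{leaky,review} is to vary the total action with respect to the spatial components $g_{ij}$. This gives $G^{ij}+\Lambda V^{-2}g^{ij}=8\pi T_{\rm m}^{ij}$, where $T_{\rm m}$ describes ordinary matter. The forms $dx^i$ span the covectors that annihilate $\xi$. So where $V>0$ the equations say that
\begin{equation}\label{spatial}
(G^{\mu\nu}-8\pi T_{\rm m}^{\mu\nu})\,n_\mu n_\nu=-\Lambda V^{-2}
\quad\text{for every unit vector $n$ orthogonal to $\xi$.}
\end{equation}
The remaining components of the dark energy stress tensor are to be found from covariant conservation. Our first result does not depend on them.

\begin{result}\label{R1}
Let a stationary spacetime obey Eq.~\eqref{spatial} wherever $V>0$, with $T_{\rm m}$ continuous on the whole spacetime. Then:
(i) $V>0$ everywhere, so there is no ergoregion;
(ii) every event can send a signal to every stationary observer, so there is no event horizon;
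(iii) there is no closed trapped surface of any shape.
\end{result}

To prove (i), suppose that the set $\{V>0\}$ has a boundary point. Choose a smooth unit timelike field $e_0$ near that point. At each nearby point with $V>0$, choose a unit vector $n$ orthogonal to both $e_0$ and $\xi$. These vectors lie in a compact part of the tangent bundle, so the left side of Eq.~\eqref{spatial} is bounded. The right side is unbounded, which is a contradiction. Hence $\{V>0\}$ is open, closed and nonempty, and is the whole spacetime.

For (ii), take a smooth path $c(s)$, $0\le s\le1$, from the event to the world line of the observer. Let $\varphi_t$ be the flow of $\xi$. The path $\varphi_{Ks}(c(s))$ starts at the same event and ends on the same world line. Its tangent is the image of $\dot c+K\xi$ under an isometry. By (i) this is future timelike for a large enough constant $K$.

Part (iii) follows from (i) and a theorem of Mars and Senovilla \cite{MS}. On a closed spacelike surface with mean curvature vector $\vec H$, the divergence theorem gives $\int g(\xi,\vec H)=0$ for every Killing field $\xi$. If $\xi$ is timelike, the two null expansions therefore cannot both be nonpositive everywhere, or both nonnegative everywhere, unless both vanish identically.

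In particular there is no apparent horizon in the sense of \cite{leaky}, that is, no outer boundary of trapped surfaces.

\subsection{The conserving completion in closed form}

From now on we set $T_{\rm m}=0$. Consider the tensor
\begin{equation}\label{T}
8\pi T^{\mu\nu}=-\frac{\Lambda}{V^2}\Big(g^{\mu\nu}+\frac{4\xi^\mu\xi^\nu}{V}\Big).
\end{equation}
It has the required spatial components, because $\xi^i=0$. It is conserved in every stationary metric. Indeed $\xi^\mu\nabla_\mu\xi_\nu=\frac12\partial_\nu V$, so its divergence is proportional to $d(V^{-2})+2V^{-3}dV=0$.

In the static spherical case Eq.~\eqref{T} is the completion found in \cite{AR}. In the axial case, \cite{leaky} seeks a completion with only $T^{tt}$ and $T^{t\phi}$ unknown. The difference $\delta T$ of two such completions obeys
\[
\delta T^{tt}\,dg_{tt}+2\,\delta T^{t\phi}\,dg_{t\phi}=0 .
\]
So Eq.~\eqref{T} is the only one wherever $dg_{tt}\wedge dg_{t\phi}\neq0$.

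Below, a \emph{solution} means a stationary metric with $G^{\mu\nu}=8\pi T^{\mu\nu}$. The source is a radiation fluid of negative density, at rest in the preferred frame. It is traceless, and
\begin{equation}\label{ric2}
R_{\mu\nu}R^{\mu\nu}=12\Lambda^2V^{-4}.
\end{equation}

\section{Schwarzschild-like ``black'' holes}

\subsection{Global structure for every positive mass}

Write the line element as $ds^2=-N^2dt^2+dl^2+r^2d\Omega^2$, so that $V=N^2$. Let a prime denote $d/d\tau=r\,d/dl$, and define
\[
v=r'/r=dr/dl,\qquad x=N'/N,\qquad y=\Lambda r^2/N^4>0 .
\]
The Einstein equations become
\begin{equation}\label{ode}
y=1-v^2-2vx,\qquad v'=vx+2y,\qquad x'=-3y-x(v+x).
\end{equation}
This is a polynomial system for $(v,x)$, so a solution continues as long as $v$ and $x$ stay bounded. Reversing $l$ changes the signs of both. Introduce $u=v+x$, the Misner--Sharp mass $m=r(1-v^2)/2$, and the Komar mass $q=rNx$. Then
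\begin{equation}\label{mono}
\begin{gathered}
v'=\tfrac12(1-v^2)+\tfrac32y,\qquad y'=(2v-4x)y,\qquad u'=-x^2-y,\\
u^2=1+x^2-y,\qquad m'=-\tfrac32rvy,\qquad q'=-3rNy .
\end{gathered}
\end{equation}

\begin{result}\label{R2}
Let a static spherical solution have $m>0$ on some sphere. Its maximal continuation has exactly one sphere with $v=0$. This throat is a strict minimum of the area, and on it $V=\Lambda^{1/2}r$. There is exactly one photon sphere. In both directions space ends at a finite proper distance and after a finite light travel time. If $\delta$ is the distance to either end, then as $\delta\to0$
\begin{equation}\label{ends}
V\sim6(\Lambda/5)^{1/2}\delta,\qquad r\sim C\delta^{-1/6},\qquad R_{\mu\nu}R^{\mu\nu}\sim\frac{25}{108\,\delta^4},
\end{equation}
with a constant $C>0$.
\end{result}

\emph{The throat.} We have $|v|<1$ on the given sphere. If $v\neq0$ there, orient $l$ so that $v<0$, and suppose that $v$ stays negative on the whole forward interval of existence. By the first equation of \eqref{mono}, this $\tau$ interval is bounded and $\int y\,d\tau<\infty$. Hence $r$ stays between positive bounds. Since $u$ decreases, $x$ is bounded above, and so is $N$. Also, $N$ can decrease only where $x<0$. There $y<1$, that is, $N^4>\Lambda r^2$. So $N$ has a positive lower bound.

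The equation for $q'$ now shows that $q$, and hence $x$, is bounded. The solution can then be continued, which is a contradiction. Thus $v$ has a zero. At any zero $y=1$ and $v'=2$, so the zero is unique and has the stated properties.

\emph{The ends.} Move away from the throat in either direction, with $l$ oriented so that $v>0$. We claim that $u$ becomes negative. If $u\ge0$ throughout, then $u$ is bounded and $\int(x^2+y)\,d\tau<\infty$. Since $|x|'\le3y$, the variable $x$ is bounded too, and the solution exists for all $\tau$. The function $x^2+y$ is integrable and has a bounded derivative, so it tends to zero. Then $u\to1$ and $v\to1$, and so $y'/y\to2$. This contradicts $y\to0$.

Once $u<0$ it stays negative, and $x<-v<0$. We may then use $n=-\log N+{\rm const}$ as the independent variable. Put
\[
p=-v/x\in(0,1),\qquad \eta=x^{-2},\qquad Y=y/x^2=\eta+p(2-p)\ge p .
\]
Equations \eqref{ode} give
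\begin{equation}\label{blow}
\frac{dp}{dn}=(1-3p)Y+\eta,\qquad
\frac{d\log\eta}{dn}=-2(3Y+1-p),\qquad
\frac{d\log Y}{dn}=2+4p-6Y,
\end{equation}
together with
\begin{equation}\label{dl}
d\log r=p\,dn,\qquad dl=N^2(Y/\Lambda)^{1/2}dn .
\end{equation}
Both $p$ and $\eta$ stay bounded, so the solution exists for all large $n$. Since $p$ increases while $p\le1/3$, the quantities $p$ and $Y$ have a positive lower bound. The second equation of \eqref{blow} then shows that $\eta\to0$ exponentially, and the first shows that $p\to1/3$ exponentially. Hence $Y\to5/9$. Integrating Eq.~\eqref{dl} and using Eq.~\eqref{ric2} gives Eq.~\eqref{ends}. The light travel time $\int dl/N$ converges.

\emph{The photon sphere.} Photon spheres are the critical points of $r/N$, which are the zeros of $v-x$. At such a zero, $(v-x)'=5y+3x^2>0$, so there is at most one. There is at least one, because $r/N\to\infty$ at both ends. This proves Result \ref{R2}.

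The throat is the square root branch point found in \cite{AR}, and the law $V\propto r^{-6}$ was found there for the cosmological end. We see that the internal singularity has the same form, and lies at $r=\infty$ on the far side of the throat. The spheres inside the throat have a negative outgoing expansion and a positive ingoing one, so they are not trapped.

For radiation of positive density the horizon is likewise removed, but the singularity is at $r=0$ \cite{ZP}. Throats replacing horizons are known in semiclassical models with negative vacuum energy \cite{semi}.

\subsection{How much leaks out}

Let $B$ be the minimum of $r/N$, attained on the photon sphere. A light ray emitted at an angle $\vartheta$ to the radial direction, in the static frame, obeys
\[
(dl/dt)^2=N^2(1-b^2N^2/r^2),\qquad b=(r/N)\sin\vartheta ,
\]
where $b$ is evaluated at emission. A ray from inside the photon sphere crosses that sphere exactly when it starts outward and has $b<B$. So the escaping fraction of isotropically emitted light is
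\begin{equation}\label{frac}
f=\tfrac12\Big[1-\big(1-B^2N^2/r^2\big)^{1/2}\Big],
\end{equation}
which is positive at every interior point.

\begin{result}\label{R3}
Let $\Lambda\to0$, and let the values of $N,v,x$ on a fixed sphere $r=r_1>3M$ tend to those of the Schwarzschild metric of mass $M$. Put $\hat M=\Lambda^{1/2}M$. Let $r_t$ be the throat radius, $f_t$ the escaping fraction there, and $l_t$ the proper distance from the internal singularity to the throat. Let $t_1$ be the time a radial ray takes from the singularity to $r_1$. Then
\begin{equation}\label{asym}
r_t\to2M,\qquad f_t\sim\tfrac{27}{8}\hat M,\qquad l_t\sim4M(2\hat M)^{1/2},\qquad t_1\sim4M\log(1/\hat M).
\end{equation}
\end{result}

By continuous dependence on the data, the solution converges to Schwarzschild on $2M+\epsilon\le r\le r_1$ for each $\epsilon>0$. Hence $B\to3\sqrt3M$ and $\limsup r_t\le2M$. Since $m$ increases inward down to the throat, $r_t\ge2m(r_1)\to2M$. Thus $r_t\to2M$ and $N_t^2=\Lambda^{1/2}r_t\sim2\hat M$. Equation \eqref{frac} now gives $f_t$.

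The Komar mass $q$ increases inward, and obeys $q\,dq=-3\Lambda r^4N^{-3}dN$. Between $r_1$ and the throat, $q^2$ therefore changes by at most $3\Lambda r_1^4/N_t^2\to0$. So $q\to M$ uniformly there. The travel time over this stretch is
\[
\int\frac{r^2\,dN}{qN}\sim4M\log(1/N_t)\sim2M\log(1/\hat M),
\]
since the part with $r\ge2M+\epsilon$ contributes a bounded amount.

Going inward from the throat, $u$ is negative from the start. So Eq.~\eqref{blow} applies, with $p=0$ and $Y=\eta_t=(r_tN_t/q_t)^2\sim4N_t^2$ at $n=0$. Since $0\le p\le Y$, we have $2-6Y\le d\log Y/dn\le2-2Y$. Integrating,
\[
(\eta_t^{-1}-1)e^{-2n}+1\;\le\;1/Y\;\le\;\eta_t^{-1}e^{-2n}+3 .
\]
By Eq.~\eqref{dl}, the distance and the travel time inside the throat are then
\begin{align*}
l_t=r_t\int_0^\infty e^{-2n}Y^{1/2}dn&\sim r_t\eta_t^{1/2}\sim4MN_t,\\
\frac{r_t}{N_t}\int_0^\infty e^{-n}Y^{1/2}dn&\sim\frac{r_t\eta_t^{1/2}}{2N_t}\log(1/\eta_t)\sim2M\log(1/\hat M).
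\end{align*}
This proves Result \ref{R3}. We note three consequences.

\begin{itemize}
\item Adler \cite{leaky} reported a zero of the outgoing expansion at a proper distance $5.6347\times10^{-9}\Lambda^{-1/2}$ from the singularity, and suspected that it was a numerical artifact. It is the throat. For his value $\hat M=10^{-6}$, Eq.~\eqref{asym} gives $5.66\times10^{-9}\Lambda^{-1/2}$.
\item For a solar mass, $\hat M\approx1.5\times10^{-23}$. Then $t_1$ is about a millisecond, and $f_t\approx5\times10^{-23}$.
\item The potential $N^2(1+J^2/r^2)$ of a particle with specific angular momentum $J$ decreases monotonically inward from the photon sphere. A particle falling freely across that sphere therefore reaches the singularity. Any wind must be fed by emission or scattering.
\end{itemize}

\section{Kerr-like ``black'' holes}

\subsection{Setting up the rotating case: the reduced Einstein equations}

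We consider solutions on $\mathbb R\times S$, with $S$ a connected three-manifold and $\xi=\partial_t$. By Result \ref{R1}, the \emph{entire} spacetime has the form
\begin{equation}\label{stat}
ds^2=-V(dt+A)^2+V^{-1}\gamma,\qquad V>0,
\end{equation}
with $\gamma$ a Riemannian metric and $A$ a one-form on $S$.

We use the standard stationary reduction (\cite{exact}, Ch.~18). The twist form $\varpi=V^2*_\gamma dA$ is closed exactly when $R^\mu{}_\nu\xi^\nu$ is parallel to $\xi^\mu$. This holds for Eq.~\eqref{T}, so locally $\varpi=d\chi$. The other Ricci components obey
\begin{align*}
V\Delta_\gamma V&=|dV|^2-|d\chi|^2+2R_{\mu\nu}\xi^\mu\xi^\nu,\\
{\rm Ric}(\gamma)&=\frac{dV^2+d\chi^2}{2V^2}+R^\perp-V^{-2}R_{\mu\nu}\xi^\mu\xi^\nu\,\gamma ,
\end{align*}
where $R^\perp$ is the spacetime Ricci tensor restricted to vectors orthogonal to $\xi$. Closure of $dA$ gives $V\Delta_\gamma\chi=2\,dV\cdot d\chi$.

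For Eq.~\eqref{T} we have $R_{\mu\nu}\xi^\mu\xi^\nu=-3\Lambda/V$ and $R^\perp=-\Lambda V^{-3}\gamma$. Regard $\Phi=(V,\chi)$ as a map into the half plane $V>0$, with metric and potential
\[
\sigma=\frac{dV^2+d\chi^2}{2V^2},\qquad P=\frac{\Lambda}{V^3}.
\]
The metric $\sigma$ has curvature $-2$. The field equations become
\begin{equation}\label{red}
{\rm Ric}(\gamma)=\Phi^*\sigma+2P\gamma,\qquad {\rm tr}_\gamma\,Dd\Phi=\grad P .
\end{equation}
Here $D$ is the covariant derivative along $\Phi$, and $\grad P=-6PV\partial_V$ is the gradient for $\sigma$.

The Kerr data $(\gamma_0,\Phi_0)$, listed in Appendix A.1, solve Eq.~\eqref{red} with $\Lambda=0$ on the region $S_0=\{r>r_e(\theta)\}$ outside the ergosurface. From here on, $r$ and $\theta$ are Boyer--Lindquist coordinates.

\subsection{Existence of Kerr-like solutions for all spins}

By a \emph{shell} we mean a set $S_1=\{r_1(\theta)\le r\le R\}$, where $r_1$ is a smooth function of $\cos^2\theta$ with $r_e<r_1<R$. Every compact subset of $S_0$ lies in the interior of a shell.

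\begin{result}\label{R4}
Let $M>0$ and $0\le a\le M$, and let $S_1$ be a shell. For all sufficiently small $\Lambda$ there is a smooth solution $g_\Lambda$ on $\mathbb R\times S_1$. It is axisymmetric, symmetric about the equator and regular on the axis, and $g_0$ is the Kerr metric. For each $j$, the family $g_\Lambda$ is given near $\Lambda=0$ by a power series that converges in $C^j$. In particular $g_\Lambda-g_0=O(\Lambda)$ in $C^j$.
\end{result}

We integrate the first order equations for the conformal factor along fixed curves, apply the implicit function theorem, and recover the omitted equations afterwards. This strategy has been used for other matter models in \cite{AKR,CSR}.

\emph{Step 1: the axial equations.} Use the Weyl coordinates $(\rho,z)$ of Kerr. Let $\theta$ run over a full circle, so that the meridian section of $S_1$ becomes a closed annulus in the $(\rho,z)$ plane. We seek
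\[
\gamma=e^{2k}(d\rho^2+dz^2)+W^2d\phi^2,\qquad W=\rho w .
\]
Here $V$, $k$ and $w$ are even in both $\rho$ and $z$, while $\chi$ is even in $\rho$ and odd in $z$. Let $\nabla$ be the flat gradient in the plane, let $\zeta=\rho+iz$ and $\partial=\partial/\partial\zeta$, and put
\[
L=Pe^{2k},\qquad E=\sigma(\partial\Phi,\bar\partial\Phi),\qquad
Q=\frac{\partial^2W+W\sigma(\partial\Phi,\partial\Phi)}{2\,\partial W}.
\]
Note that $L$ and $E$ are real. Equations \eqref{red} are equivalent to
\begin{align}
\nabla^2W&=-2LW,\label{eW}\\
W^{-1}D\cdot(W\nabla\Phi)&=e^{2k}\grad P,\label{ePhi}\\
\partial k&=Q,\label{ek1}\\
\nabla^2k&=-L-2E.\label{ek2}
\end{align}
Equation \eqref{eW} is the $\phi\phi$ Ricci equation. Equations \eqref{ek1} and \eqref{ek2} come from the trace-free part and the trace of the meridian components. Equation \eqref{ek1} says that $dk=\alpha$, where $\alpha=Q\,d\zeta+\bar Q\,d\bar\zeta$. With our parities, $\alpha$ is invariant under both reflections.

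\emph{Step 2: a reduced system.} Define $s\in[0,1]$ by $r=(1-s)r_1(\theta)+sR$, and set
\[
(I\alpha)(s,\theta)=\int_0^s\alpha_s(s',0)\,ds'+\int_0^\theta\alpha_\theta(s,\theta')\,d\theta' .
\]
The component $\alpha_\theta$ is odd under $\theta\to-\theta$ and under $\theta\to\pi-\theta$. Hence $I\alpha$ is periodic in $\theta$ and is even in $\rho$ and $z$. We solve Eqs.~\eqref{eW} and \eqref{ePhi} together with
\begin{equation}\label{ekI}
k=I\alpha ,
\end{equation}
with boundary values $W=\rho$ and $\Phi=\Phi_0$. Kerr solves this system at $\Lambda=0$.

Fix $j\ge2$, and take $W\in C^{j+1,1/2}$, $\Phi\in C^{j,1/2}$ and $k\in C^{j-1,1/2}$. Then $w\in C^{j,1/2}$. As usual, we identify functions even in $\rho$ with axisymmetric functions of the same H\"older class on the shell in Euclidean $\mathbb R^3$. The left side of Eq.~\eqref{ePhi} is the Euclidean harmonic map operator plus $\nabla\log w\cdot\nabla\Phi$, so it is not singular on the axis.

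Near Kerr, $V$, $w$ and $|\partial W|$ have positive lower bounds. Equations \eqref{eW}, \eqref{ePhi} and \eqref{ekI} therefore define a real analytic map of $(\Lambda,W,\Phi,k)$ into $C^{j-1,1/2}\times C^{j-2,1/2}\times C^{j-1,1/2}$, with the appropriate parities.

At $\Lambda=0$, its derivative with respect to $(W,\Phi,k)$ is triangular. The diagonal entries are the Dirichlet Laplacian in the plane, the Jacobi operator $\mathcal J$ of the harmonic map $\Phi_0$, and the identity. The operator $\mathcal J$ is formally self-adjoint, with the Laplacian as principal part. Since $\sigma$ has negative curvature,
\[
-\int\sigma(\mathcal JX,X)\ge\int|DX|^2
\]
for every variation $X$ that vanishes on the boundary of the shell. So $\mathcal J$ has no Dirichlet kernel, and by Schauder theory it is an isomorphism. By uniqueness, its inverse respects the symmetries. The analytic implicit function theorem now gives a locally unique solution, analytic in $\Lambda$.

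\emph{Step 3: the omitted equations.} We show in Appendix A.2 that Eqs.~\eqref{eW} and \eqref{ePhi} alone imply
\begin{equation}\label{ident}
\bar\partial Q=-\frac L4-\frac E2+\frac{LW}{2\,\partial W}\,(Q-\partial k).
\end{equation}
Let $\beta=\alpha-dk$. The first two terms on the right are real, and $d\alpha$ is a constant multiple of ${\rm Im}\,\bar\partial Q\;d\rho\wedge dz$. Hence $|d\alpha|\le C|\beta|$. On the other hand, Eq.~\eqref{ekI} gives
\[
\beta_\theta=0,\qquad \beta_s(s,\theta)=\int_0^\theta(\partial_\theta\alpha_s-\partial_s\alpha_\theta)\,d\theta' .
\]
By Gr\"onwall's inequality $\beta=0$, which is Eq.~\eqref{ek1}. Equation \eqref{ident} then reduces to Eq.~\eqref{ek2}.

\emph{Step 4: regularity.} Equation \eqref{ek1} gains one derivative for $k$. Equations \eqref{eW} and \eqref{ePhi} then gain one each for $W$ and $\Phi$. By induction the solution is smooth. By local uniqueness, the families obtained for different $j$ agree near $\Lambda=0$.

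On the axis, Eq.~\eqref{ek1} reads $\partial_zk=\partial_z\log w$. At the point $s=\theta=0$ we have $k=0$ and $w=1$. So $e^k=w$ on the northern axis, and by reflection on the southern axis. Thus $(e^{2k}-w^2)/\rho^2$ is smooth and even, and $\gamma$ is smooth across the axis.

Finally, $V^{-2}*_\gamma d\chi=\kappa\wedge d\phi$, where $\kappa$ is a one-form on the annulus. This form is closed by Eq.~\eqref{ePhi}. It is invariant under both reflections, and it vanishes on the axis because it contains a factor $W$. Hence $A_\phi=I\kappa$ obeys $dA_\phi=\kappa$, is even in $\rho$, and vanishes on both parts of the axis. So $A=A_\phi\,d\phi$ is smooth, and Eq.~\eqref{stat} defines $g_\Lambda$. This proves Result \ref{R4}.

\subsection{A mathematical question: How large can a stationary solution be?}

One might hope to complete these solutions by a smooth horizonless interior. To decide this we need an estimate that is valid for every solution, with no symmetry beyond stationarity.

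For a point $p\in S$, let $d(p)$ be the infimum of the $\gamma$-lengths of curves from $p$ that leave every compact subset of $S$. We call it the distance to the edge. Closed balls about $p$ of radius less than $d(p)$ are compact. Along a light ray of unit Killing energy, $\gamma$-length is the affine parameter. Let
\[
e=|d\Phi|^2=\frac{|dV|_\gamma^2+|d\chi|_\gamma^2}{2V^2},
\]
which is globally defined even when $\chi$ is not.

\begin{result}\label{R5}
At every point of every solution,
\begin{equation}\label{est}
e\le\frac{12}{d^2},\qquad \frac{\Lambda}{V^3}\le\frac{4}{3d^2}.
\end{equation}
In particular $d$ is finite.
\end{result}

The method is that of Anderson \cite{anderson} for the vacuum equations; see also Chen \cite{chen}. It applies here because of two sign properties. First, ${\rm Ric}(\gamma)\ge0$ by Eq.~\eqref{red}, although the source violates the energy conditions. Second, $P$ is convex on the half plane. Indeed, along a suitably parametrized geodesic, $P$ is a positive multiple of $e^{\pm3t}$ or of $\cosh^3t$.

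The tensor $\Phi^*\sigma$ has eigenvalues $\lambda_1,\lambda_2,0$, with $\lambda_i\ge0$ and $e=\lambda_1+\lambda_2$. The Bochner formula for maps \cite{ES}, with target curvature $-2$, gives
\begin{align*}
\tfrac12\Delta_\gamma e&=|Dd\Phi|^2+{\rm tr}_\gamma\Phi^*{\rm Hess}\,P+\langle{\rm Ric}(\gamma),\Phi^*\sigma\rangle+4\lambda_1\lambda_2\\
&\ge\lambda_1^2+\lambda_2^2+4\lambda_1\lambda_2\ \ge\ e^2 .
\end{align*}
The chain rule gives
\[
\Delta_\gamma P={\rm tr}_\gamma\Phi^*{\rm Hess}\,P+|\grad P|^2\ge18P^2 .
\]

It remains to show that $f\ge0$ and $\Delta_\gamma f\ge cf^2$ imply $f\le24/(c\,d^2)$. This is the Keller--Osserman argument. Take $b<d(p)$, let $\varrho$ be the distance from $p$, and put $h=b^2-\varrho^2$. Since ${\rm Ric}(\gamma)\ge0$, Laplacian comparison gives $\Delta_\gamma h\ge-6$.

Consider a positive maximum of $h^2f$ on the ball $\varrho\le b$. If it lies on the cut locus, we replace $\varrho$ by a smooth upper barrier, as in \cite{calabi}. At the maximum $d\log f=-2\,d\log h$, and
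\[
0\ge\frac{\Delta_\gamma f}{f}+\frac{2\Delta_\gamma h}{h}-\frac{6|dh|^2}{h^2}\ge cf-\frac{12}{h}-\frac{24\varrho^2}{h^2}.
\]
So $c\,h^2f\le12h+24\varrho^2\le24b^2$ there, and hence $f(p)\le24/(cb^2)$. Letting $b\to d(p)$, and taking $c=2$ and $c=18$, proves Result \ref{R5}.

Every solution therefore contains a curve of finite $\gamma$-length that leaves every compact set. If $V$ has a positive lower bound on this curve, its proper length is finite. If not, the invariant \eqref{ric2} is unbounded on it. In one of these two senses, every solution is singular.

\subsection{A ``no-go'' result for continuation through the ergosurface}

Consider solutions on $\mathbb R\times S^{(n)}$ with $\Lambda_n\to0$. We say that they \emph{converge to Kerr} if there are open sets increasing to $S_0$, the $n$th of them embedded in $S^{(n)}$, on which $\gamma$, $V$, $dV$ and $d\chi$ converge locally uniformly to their Kerr values. Nothing is assumed about the rest of $S^{(n)}$.

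Such sequences exist for every $0\le a\le M$ and every sequence $\Lambda_n\to0$. One applies Result \ref{R4} to shells that exhaust $S_0$ slowly enough. Any stationary extensions of those solutions also converge to Kerr.

\begin{result}\label{R6}
If a sequence of solutions converges to Kerr, then for every $p\in S_0$ the distance $d_n(p)$ to the edge of $S^{(n)}$ tends to $d_0(p)$, the Kerr $\gamma$-distance from $p$ to the ergosurface.
\end{result}

The metric $\gamma_0$ is complete toward $r=\infty$, so $d_0$ is the distance to the edge of $S_0$. For $b<d_0(p)$, the closed Kerr ball of radius $b$ about $p$ is compact. A curve that reaches the edge of $S^{(n)}$ must leave this ball, so its length is at least $b-o(1)$. Hence $\liminf d_n(p)\ge d_0(p)$.

For the opposite inequality, let $F=r^2-2Mr+a^2\cos^2\theta$, which vanishes on the ergosurface. By Eq.~\eqref{ekerr}, Kerr has $e_0\ge2M^2/F^2$. Given $\epsilon>0$, there is a curve in $S_0$ of length less than $d_0(p)+\epsilon$ from $p$ to a point $p'$ with $F(p')<\epsilon M$. Apply Result \ref{R5} at $p'$ in $S^{(n)}$, and let $n\to\infty$. This gives
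\[
\limsup d_n(p)\le d_0(p)+\epsilon+\big(12/e_0(p')\big)^{1/2}\le d_0(p)+(1+\sqrt6)\,\epsilon ,
\]
which proves Result \ref{R6}.

At $\Lambda=0$ the ergosurface is only the place where the form \eqref{stat} breaks down, and the Kerr spacetime continues through it. For $\Lambda>0$, Result \ref{R1} shows that no stationary continuation can escape that form. The edge is thus an edge of spacetime itself. This has two astrophysical consequences, both valid however small $\Lambda$ is.

\begin{itemize}
\item Every particle has positive Killing energy, so there is no Penrose process. Models of jets that rely on an ergoregion do not carry over to these objects.
\item In Kerr, the prograde equatorial photon orbit obeys $r^2-3Mr+2a(Mr)^{1/2}=0$. The prograde innermost stable circular orbit obeys $r^2-6Mr+8a(Mr)^{1/2}-3a^2=0$ \cite{BPT}. These orbits lie inside the ergosurface, $r<2M$, for $a>M/\sqrt2$ and for $a>2\sqrt2M/3$ respectively. At such spins they belong to the part of Kerr that is missing. Rapidly rotating holes can therefore test Eq.~\eqref{action} through effects that are not suppressed by $\Lambda M^2$.
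\end{itemize}

\section{Open issues}

\begin{itemize}
\item What is the geometry at the edge when $a\ne0$? We have located the edge, but we have not constructed the solution in the thin layer next to it, or out to cosmological distances. In particular we have not shown that Eq.~\eqref{ends} persists with rotation.
\item What does the singularity emit or reflect? Our leakage formulas are for test particles in the spherical case. A luminosity for the conjectured wind needs a model of the source.
\item Can these configurations form in a collapse, and are they stable? All of our results assume stationarity with respect to the preferred time.
\item Like \cite{leaky}, we apply Eq.~\eqref{action} to rotating metrics, although it was first motivated for $g_{0i}=0$ \cite{adler1,AR}. Could additional terms depending on $g_{0i}$ restore the ergoregion?
\end{itemize}

\appendix

\section{Formulas used in the axial case}

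\subsection{The Kerr metric outside the ergosurface}

Put $\Delta_K=r^2-2Mr+a^2$ and $F=\Delta_K-a^2\sin^2\theta$. The ergosurface is $r_e=M+(M^2-a^2\cos^2\theta)^{1/2}$. With a suitable orientation,
\[
V_0+i\chi_0=1-\frac{2M}{r+ia\cos\theta},\qquad
\gamma_0=F\Big(\frac{dr^2}{\Delta_K}+d\theta^2\Big)+\Delta_K\sin^2\theta\,d\phi^2 .
\]
The Weyl coordinates are $\rho=\Delta_K^{1/2}\sin\theta$ and $z=(r-M)\cos\theta$. In them
\[
W_0=\rho,\qquad e^{2k_0}=\frac{F}{(r-M)^2-(M^2-a^2)\cos^2\theta},
\]
so that $k_0=0$ on the axis. Since $V_0=F/(r^2+a^2\cos^2\theta)$, we find
\begin{equation}\label{ekerr}
e_0=\frac{2M^2(\Delta_K+a^2\sin^2\theta)}{F^3}\ge\frac{2M^2}{F^2}.
\end{equation}

\subsection{The integrability identity}

In complex notation, Eq.~\eqref{ePhi} reads
\[
4WD_{\bar\zeta}\,\partial\Phi+2\,\partial W\,\bar\partial\Phi+2\,\bar\partial W\,\partial\Phi=We^{2k}\grad P .
\]
Pairing with $\partial\Phi$ gives
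\[
\bar\partial\big[W\sigma(\partial\Phi,\partial\Phi)\big]=\tfrac12We^{2k}\partial P-E\,\partial W .
\]
Equation \eqref{eW} says that $\partial\bar\partial W=-\frac12LW$, so
\[
\bar\partial\partial^2W=-\tfrac12We^{2k}\partial P-LW\partial k-\tfrac12L\,\partial W .
\]
The sum of the two left sides is $\bar\partial(2Q\,\partial W)=2\,\partial W\,\bar\partial Q-LWQ$. Adding the equations and dividing by $2\,\partial W$ gives Eq.~\eqref{ident}. It extends to the axis by continuity.

\subsection{Comparison with the axial equations of Ref.~\cite{leaky}}

In the notation of \cite{leaky}, the metric is
\[
-e^{2\nu}dt^2+e^{2\psi}(d\phi-\omega\,dt)^2+e^{2\mu}(d\rho^2+dz^2).
\]
The equation printed there for $\nabla^2\omega$ has the source term $-8\Lambda e^{2\mu+2\nu}\omega V^{-3}\,\mathcal B$, where
\[
\mathcal B=1+\omega\,\frac{\partial_\rho\psi\,\partial_z\nu-\partial_\rho\nu\,\partial_z\psi}{D_2},\qquad
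D_2=\partial_\rho\omega\,\partial_z\nu-\partial_\rho\nu\,\partial_z\omega .
\]
The tensor \eqref{T} gives the same term with $\mathcal B=1$.

The longer expression arises if one prescribes the covariant components $T_{ij}=\Pi g_{ij}$, with $8\pi\Pi=-\Lambda V^{-2}$, in place of the contravariant components supplied by the action. To see this, write $T=\Pi g+c_1dt^2+2c_2\,dt\,d\phi$. Conservation requires
\[
d\Pi=e^{-2\nu}\big[c_2\,d\omega-(c_1+2\omega c_2)\,d\nu\big].
\]
Taking the wedge product with $d\nu$ gives $c_2=4\Pi\omega e^{2\nu+2\psi}\mathcal B/V$. The two prescriptions agree when $g_{0i}=0$.

The printed system has no rotating Kerr-like solution that is regular on the axis. For a regular metric, $\omega$, $\nu$, $\mu$ and $\psi-\log\rho$ are smooth and even in $\rho$, so $D_2=O(\rho)$. Multiply the $\omega$ equation by $\rho D_2$ and let $\rho\to0$. The only surviving term is a nonzero multiple of $\omega^2\partial_z\nu$, which must therefore vanish on the axis. For $a\neq0$ this contradicts the boundary conditions $\omega\simeq2Ma/r^3$ and $e^{2\nu}\simeq1-2M/r$ of \cite{leaky}. We have accordingly followed the variational rule stated in \cite{leaky,review}, which leads to Eq.~\eqref{T}.

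\end{document}
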